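\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{\textsc{Rademacher sums, horocycles and moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan and Frenkel proved that the Rademacher sums of a group commensurable with the modular group converge, that they furnish bases for the spaces of automorphic integrals, and that the first sum of weight zero is invariant precisely when the group has genus zero. We give a short proof of these results which uses no spectral theory, no Kloosterman zeta function and no non-trivial bound for Kloosterman sums. In weight zero, the error made in truncating the sum is the restriction to a long closed horocycle of a single bounded function of mean zero. Convergence and automorphy then follow together from equidistribution, whose proof is included. We deduce the Duncan--Frenkel characterization of the groups of monstrous moonshine.
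\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Monstrous moonshine}

The moonshine conjecture of Conway and Norton \cite{CN}, proved by Borcherds \cite{Bo}, attaches to each element of the Monster a genus zero subgroup of $\PSL_2(\RR)$, and identifies the graded trace of the element with the normalized hauptmodul of that group. For the identity element the hauptmodul is $J=j-744$. Writing $\ee(z)=e^{2\pi iz}$, we have Rademacher's formula \cite{Ra}
\begin{gather}\label{eqn:rad}
 J(z)+12=\ee(-z)+\lim_{K\to\infty}\sum_{\substack{0<c\le K,\ |d|\le K^2\\ (c,d)=1}}
 \left(\ee\left(-\frac{az+b}{cz+d}\right)-\ee\left(-\frac ac\right)\right),
\end{gather}
where $ad-bc=1$. Duncan and Frenkel \cite{DF} discovered that the invariance of such a sum is equivalent to the genus zero property.

\subsection{Rademacher sums}

Let $\Gamma$ be commensurable with $\PSL_2(\ZZ)$ and have width one at infinity. There is a sum like (\ref{eqn:rad}) for each even weight $-k\le0$, each order $m<0$ and each pair of cusps of $\Gamma$. The main theorem of \cite{DF} consists of the following assertions, all of which are proved below.
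\begin{enumerate}
\item The sums converge and have explicit Fourier expansions (Theorem \ref{thm:conv}). Once their constant terms are doubled they are automorphic integrals, with prescribed expansions at every cusp (Theorem \ref{thm:var}).
\item These integrals, with the function $1$ added if $k=0$, are a basis for the automorphic integrals of weight $-k$ (Theorem \ref{thm:basis}).
\item The sum of weight $0$ and order $-1$ is $\Gamma$-invariant if and only if $\Gamma$ has genus zero, and it then recovers the normalized hauptmodul (Theorem \ref{thm:genus}).
\item Hence the Conway--McKay--Sebbar description \cite{CMS} of the monstrous groups can be expressed in terms of Rademacher sums (Theorem \ref{thm:monster}).
\end{enumerate}

The difficulty lies in the first assertion, especially for $k=0$. In \cite{DF} convergence is deduced, by contour integration, from Selberg's continuation of the Kloosterman zeta function \cite{Se}, the Goldfeld--Sarnak estimate \cite{GS} and the theory of Eisenstein series. Automorphy needs a separate argument. It rests on lemmas of Niebur \cite{N2} which deform the region of summation and measure the failure of a limit to commute with a period integral. The survey \cite{CD} refers to \cite{DF} for weight zero, and the vector-valued generalization \cite{Wh} follows the same route. For congruence groups one can work instead with Maass--Poincar\'e series and bounds for individual Kloosterman sums (cf.\ \cite{DGO}), but the theorem also covers non-congruence groups, where such bounds are not available.

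\subsection{Horocycles}

Our proof has two steps. First we regard the sum as a function $f$ on both half planes, and subtract from $f(z)$ the Taylor polynomial of degree $k$ of $f$ at $\bar z$. This operation commutes with $\PSL_2(\RR)$ and annihilates Rademacher's regularizing terms. For $k>0$ it leaves an absolutely convergent Poincar\'e series.

For $k=0$ it leaves the series $\sum\phi(\gamma z)$, where $\phi(z)=\ee(mz)-\ee(m\bar z)$. The sum ought to be the invariant harmonic function $H$ with the same singularity. The second step is to observe that the difference
\begin{gather}
 H(x+iK^{-2})-\sum_{c\le K}\phi\bigl(\gamma(x+iK^{-2})\bigr)
\end{gather}
is the restriction, to the closed horocycle of length $K^2$, of a bounded function on $\Gamma\backslash\PSL_2(\RR)$ which does not depend on $K$. These horocycles equidistribute, so the Fourier coefficients of the difference tend to zero. The limit $H$ was invariant from the outset, and so the region of summation never has to be deformed. The argument works for every cofinite Fuchsian group with cusps. Unlike the spectral method, it gives no rate of convergence.

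To our knowledge the second step is new. The other ingredients have precedents. The use of the lower half plane is Rademacher's ``expansion of zero'' (cf.\ \cite{Kn,Rh,ABR}), and appears in \cite{DF} as the conjugate Rademacher sum. The series left by the first step are the Maass--Poincar\'e series of \cite{N1,BO}. The equidistribution of closed horocycles \cite{Sa} and its connection with Kloosterman sums (cf.\ \cite{Ma}) are well known, and the height $K^{-2}$ is familiar from the circle method. For the basis theorem we use the pairing of Bruinier and Funke \cite{BF} in place of a Riemann--Roch computation.

Besides textbook analysis and the basic facts about modular forms, we quote Shimizu's lemma and the existence of a harmonic function with a given pole on a compact Riemann surface. The last theorem takes the classification of \cite{CMS} as input, as it does in \cite{DF}.

\section{Conventions}

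Throughout, $k\ge0$ is an even integer and $m$ is a negative integer. The weight $2\kappa$ of \cite{DF} is our $-k$. We write $\HH$ and $\HH^-$ for the upper and lower half planes, $z=x+iy$, and $\ee_m(z)=\ee(mz)$.

\subsection{Isometries}

Let $G=\PSL_2(\RR)$. For $\chi\in G$ we denote by $a,b,c,d$ the entries of a lift to $\SL_2(\RR)$ with $c\ge0$, and we put $c(\chi)=c$ and $d(\chi)=|d|$. Thus $\Im(\chi i)=(c^2+d^2)^{-1}$. Set $(f|_w\chi)(z)=(cz+d)^{-w}f(\chi z)$, and abbreviate $|_{-k}$ to $|$. Let
\begin{gather}
 u_x=\sm1x01,\qquad a_K=\sm{1/K}00K,\qquad B=\{u_l\mid l\in\ZZ\}.
\end{gather}

\subsection{Cosets}\label{sec:cosets}

Let $\Gamma<G$ be a cofinite Fuchsian group with cusps, for instance a group commensurable with $\PSL_2(\ZZ)$. It has \emph{width one at infinity} if the stabilizer $\Gamma_\infty$ is $B$. We call $\sigma\in G$ a \emph{scaling element} at the cusp $\Gamma\sigma\infty$ if $\sigma^{-1}\Gamma\sigma$ has width one at infinity. Our sums are attached to the sets
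\begin{gather}\label{eqn:X}
 X=\sigma^{-1}\Gamma\tau,\qquad \sigma,\tau\text{ scaling elements}.
\end{gather}
A subscript $X$ corresponds to the subscript $\Gamma,{\sf p}|{\sf q}$ of \cite{DF}, with ${\sf p}=\Gamma\sigma\infty$ and ${\sf q}=\Gamma\tau\infty$.

The set $X$ contains elements fixing $\infty$ just when ${\sf p}={\sf q}$. These normalize $B$, so they form one coset $Bu_\alpha$, and we put $\delta_X=\ee(m\alpha)$. If ${\sf p}\ne{\sf q}$ we put $\delta_X=0$. Let $[X]$ be the set of double cosets $B\chi B\subset X$ with $c\neq0$. Each is the disjoint union of the cosets $B\chi u_l$, $l\in\ZZ$. Sums over $\chi$ run over $B\backslash X$ unless $[X]$ is indicated.

\begin{lem}\label{lem:count}
Let $\xi\in G$ and $C,D>0$. At most $1+2\pi CD$ cosets $B\chi\subset X$ satisfy $c(\chi\xi)\le C$ and $d(\chi\xi)\le D$. At most one satisfies $\Im(\chi\xi i)>1$.
\end{lem}
\begin{proof}
Shimizu's lemma \cite{Sh} says that every element of a discrete subgroup of $G$ containing $u_1$ has $c=0$ or $c\ge1$. For distinct cosets $B\chi$ and $B\chi'$, apply it to $\chi'\chi^{-1}\in\sigma^{-1}\Gamma\sigma$. It shows that the lower rows of $\chi\xi$ and $\chi'\xi$ have determinant at least $1$ in absolute value, which gives the second claim. For the first, multiply $\xi$ by a diagonal matrix to make the box a square. The rows in question then have length at most $\sqrt{2CD}$, so the lines they span make angles of at least $1/(2CD)$ with one another.
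\end{proof}

This is the usual trivial bound (cf.\ \cite[Ch.~2]{Iw}). Choosing representatives with $0\le d<c$, we see that at most $1+2\pi C^2$ elements of $[X]$ have $c\le C$. So $c$ is bounded away from $0$ on $[X]$, and dyadic summation gives
\begin{gather}\label{eqn:triv}
 \sum_{\chi\in[X],\ c\le C}c^{-1}=O(C),\qquad
 \sum_{\chi\in[X]}c^{-s}<\infty,\qquad
 \sum_{\chi}|cz+d|^{-s}<\infty\qquad(s>2,\ z\in\HH).
\end{gather}

Two truncations occur in \cite{DF}. Its introduction measures $c$ and $d$ on matrices of determinant one, whereas its main text uses primitive integer matrices. To cover both, we fix a subgroup $\Lambda\supset B$ of finite index in $\tau^{-1}\Gamma\tau$ and a positive function $r$ on the finite set $B\backslash X/\Lambda$, and we truncate according to the sizes of $rc$ and $rd$. The first convention is $r=1$. For the second, take $\Lambda=\tau^{-1}\Gamma\tau\cap\PSL_2(\ZZ)$ and let $r(\chi)^2$ be the determinant of a primitive integer matrix representing $\chi$.

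\subsection{Integrals}\label{sec:int}

Suppose that $\Gamma$ has width one at infinity, and let $S_{k+2}(\Gamma)$ be its space of cusp forms of weight $k+2$. For a cusp form $g$, and for $v,w$ in $\HH^-$ or among the parabolic points, define
\begin{gather}
 (J_v^wg)(z)=\frac{(2\pi i)^{k+1}}{k!}\int_v^w\overline{g(\bar t)}\,(z-t)^k\,dt,
\end{gather}
integrating along a geodesic of $\HH^-$. This is a polynomial in $z$ of degree at most $k$. The \emph{Eichler integral} of $g$ is the function $Eg(z)=(J_\infty^zg)(z)$ on $\HH^-$. Given $g$, a function $f$ and a scaling element $\tau$, we set
\begin{gather}
 f_\tau=(f-J_\infty^{\tau\infty}g)|\tau.
\end{gather}
The substitution $t\mapsto\tau t$ gives $(J_{\tau v}^{\tau w}g)|\tau=J_v^w(g|_{k+2}\tau)$. It follows that $f_{\gamma\tau}=(f_\gamma)_\tau$ for $\gamma\in\Gamma$, and that
\begin{gather}\label{eqn:eich}
 (Eg)_\tau=E(g|_{k+2}\tau).
\end{gather}

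Let $f$ be holomorphic on $\HH$ and satisfy $f_\gamma=f$ for all $\gamma\in\Gamma$. Then $f_\tau$ has period $1$, because $\tau u_1\in\Gamma\tau$. It is called the \emph{expansion of $f$ at the cusp $\Gamma\tau\infty$}. If every expansion is meromorphic at $\ee(z)=0$, then $f$ is an \emph{automorphic integral of weight $-k$ with cusp form $g$}. These are the definitions of \cite[\S2.7]{DF}. We write $I_{-k}(\Gamma)$ for the space of automorphic integrals, and $M_{-k}(\Gamma)$ for the subspace of modular forms, with poles allowed at the cusps.

\section{Rademacher sums}

In this section we prove that the Rademacher sums converge and determine how they transform.

\subsection{Construction}

Write $t_wf$ for the Taylor polynomial of degree $k$ of $f$ at $w$. For $f$ holomorphic on $\HH\cup\HH^-$, define a function on $\HH$ by
\begin{gather}
 \widehat f(z)=f(z)-(t_{\bar z}f)(z)=f(z)-\sum_{j=0}^kf^{(j)}(\bar z)\frac{(z-\bar z)^j}{j!}.
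\end{gather}

\begin{lem}\label{lem:hat}
For $\xi\in G$ we have $\widehat{f|\xi}=\widehat f\,|\xi$ and Bol's identity $(f|\xi)^{(k+1)}=f^{(k+1)}|_{k+2}\xi$. Moreover
\begin{gather}\label{eqn:dbar}
 \partial_{\bar z}\widehat f(z)=-f^{(k+1)}(\bar z)\,(2iy)^k/k!,
\end{gather}
and $\widehat f=0$ if and only if $f$ is given on both half planes by one polynomial of degree at most $k$.
\end{lem}
\begin{proof}
The operator $|\xi$ preserves the polynomials of degree at most $k$, and $(f-t_{\xi w}f)|\xi$ vanishes to order $k+1$ at $w$. Hence this function equals $f|\xi-t_w(f|\xi)$. Taking $w=\bar z$ gives the first identity, and comparing coefficients of $(z-w)^{k+1}$ gives the second. The sum defining $\widehat f$ telescopes under $\partial_{\bar z}$, giving (\ref{eqn:dbar}). So if $\widehat f=0$, then $f$ agrees on $\HH^-$ with a polynomial $p$ of degree at most $k$, and $f-p=\widehat f=0$ on $\HH$. The converse is clear.
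\end{proof}

Put $R_\chi=(\ee_m-t_{\chi\infty}\ee_m)|\chi$ if $c\ne0$, and $R_\chi=\ee_m|\chi$ if $c=0$. The \emph{Rademacher sum} of weight $-k$ and order $m$ is
\begin{gather}\label{eqn:R}
 R_X(z)=\lim_{K\to\infty}\sum_{rc\le K,\ r|d|\le K^2}R_\chi(z),\qquad z\in\HH\cup\HH^-.
\end{gather}
For $z\in\HH$, the values $R_X(z)$ and $R_X(\bar z)$ are the classical and conjugate sums of \cite[\S3.1]{DF}. Let $\phi=\widehat{\ee_m}$. Lemma \ref{lem:hat} and Taylor's theorem give
\begin{gather}\label{eqn:phi}
 \widehat{R_\chi}=\phi|\chi,\qquad \phi(z+t)=\ee(mt)\phi(z)\quad(t\in\RR),\qquad \phi(z)=O(y^{k+1})\quad(y\le1).
\end{gather}

\subsection{Coefficients}

Let $c\ne0$ and $w=z+d/c$. Since $\chi z-\chi\infty=-1/(c^2w)$, we have
\begin{gather}\label{eqn:laurent}
 R_\chi(z)=\ee\left(\frac{ma}c\right)\sum_{j\ge0}\frac{(-2\pi im)^{j+k+1}}{(j+k+1)!\,c^{2j+k+2}}\,w^{-j-1}.
\end{gather}
Sums over $l\in\ZZ$ will be taken symmetrically. The expansion of $\pi\cot\pi w$, differentiated $j$ times, reads
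\begin{gather}\label{eqn:cot}
 \sum_{l}(w+l)^{-j-1}=\pm\frac{(-2\pi i)^{j+1}}{j!}\sideset{}{'}\sum_{\pm n\ge0}n^j\ee(nw)\qquad(\pm\Im w>0),
\end{gather}
where the prime means that the term $n=0$ is halved. Accordingly we define
\begin{gather}\label{eqn:coeff}
 {\rm c}_\chi(n)=\ee\left(\frac{ma+nd}c\right)\sum_{j\ge0}\left(\frac{2\pi i}c\right)^{2j+k+2}\frac{m^{j+k+1}\,n^j}{(j+k+1)!\,j!},
 \qquad {\rm c}_K(n)=\sum_{\chi\in[X],\ rc\le K}{\rm c}_\chi(n).
\end{gather}
As $c$ is bounded below and $\sum_j t^j/j!^2\le e^{2\sqrt t}$, there is a constant $A$ such that
\begin{gather}\label{eqn:bound}
 |{\rm c}_\chi(n)|\le A\,c^{-k-2}e^{A\sqrt{|n|}}\qquad(\chi\in[X],\ n\in\ZZ).
\end{gather}

Let $F_K$ be the sum obtained by dropping the condition on $d$ in (\ref{eqn:R}). We have $R_{\chi u_l}(z)=R_\chi(z+l)$, so (\ref{eqn:laurent}) and (\ref{eqn:cot}) give, locally uniformly for $\pm y>0$,
\begin{gather}\label{eqn:FK}
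 F_K(z)=\delta_X\ee(mz)+\sum_{\substack{\chi\in[X]\\ rc\le K}}\sum_lR_\chi(z+l)
 =\delta_X\ee(mz)\pm\sideset{}{'}\sum_{\pm n\ge0}{\rm c}_K(n)\ee(nz).
\end{gather}
By (\ref{eqn:phi}) we have $\widehat{F_K}=\sum_{rc\le K}\phi|\chi$, and this series converges absolutely.

\begin{lem}\label{lem:rect}
The $K$-th partial sum in (\ref{eqn:R}) is $F_K(z)+O(1/K)$, locally uniformly in $z$.
\end{lem}
\begin{proof}
Within a double coset with $0<rc\le K$, the number $t=d/c$ runs through a class modulo $1$. The omitted terms are those with $|t|>L$, where $L=K^2/(rc)\ge K$. For large $K$ they equal $c^{-k-2}(\beta/t+O(t^{-2}))$ by (\ref{eqn:laurent}), where $\beta$ is bounded and depends only on the double coset. Pairing positive with negative $t$, we find that their sum is $O(c^{-2}L^{-1})=O(c^{-1}K^{-2})$. Now use the first estimate in (\ref{eqn:triv}).
\end{proof}

\subsection{Horocycles}

The next lemma and its proof are standard. The first half of the proof is the Howe--Moore theorem \cite{HM} for $G$, and the second is Margulis's thickening argument (cf.\ \cite{EM}). Let $\mu$ be the invariant probability measure on $\Lambda\backslash G$.

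\begin{lem}\label{lem:horo}
Let $\Phi$ be a bounded Borel function on $\Lambda\backslash G$ which is continuous almost everywhere and has mean zero. Then $\int_0^1\Phi(u_xa_K)\ee(-nx)\,dx\to0$ as $K\to\infty$, for each $n\in\ZZ$.
\end{lem}
\begin{proof}
Let $P<G$ be the lower triangular group and $N$ its unipotent subgroup. For $p\in P$, passing to $a_K^{-1}pa_K$ divides the lower left entry by $K^2$.

Let $G$ act on $L^2(\mu)$ by right translation, and let $v$ be a weak limit point of $a_Kf$ as $K\to\infty$, for some $f\in L^2(\mu)$. For $p\in N$ we have $\|pa_Kf-a_Kf\|=\|a_K^{-1}pa_Kf-f\|\to0$, so $N$ fixes $v$. The continuous function $\omega(\xi)=\langle\xi v,v\rangle$ is therefore bi-invariant under $N$. Matrices with the same upper right entry $b\ne0$ lie in one double coset of $N$, so $\omega\sm\alpha b0{1/\alpha}=\omega(u_b)$. Letting $b\to0$ gives $\omega=\|v\|^2$ on the diagonal group. Thus $P$ fixes $v$, and $\omega$ is constant on the dense double coset $Pu_1P$. So $G$ fixes $v$, and $v$ is the constant $\int f\,d\mu$. This proves that $a_Kf\to\int f\,d\mu$ weakly.

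Now let $f$ be continuous with compact support, let $I\subset[0,1]$ be an interval, and let $V\subset P$ consist of the $\sm\alpha0t{1/\alpha}$ with $|\alpha-1|<\epsilon$ and $|t|<\epsilon$. By weak convergence, the Haar mean of $f(\xi a_K)$ over the set $\{\xi=u_xp\mid x\in I,\,p\in V\}$ tends to $\int f\,d\mu$. On this set Haar measure is the product of $dx$ with a measure on $P$, and $u_xpa_K\in u_xa_KV$ for $K\ge1$. By uniform continuity, this mean differs from $|I|^{-1}\int_If(u_xa_K)\,dx$ by an amount which tends to $0$ with $\epsilon$, uniformly in $K$. Hence
\begin{gather}
 \frac1{|I|}\int_If(u_xa_K)\,dx\to\int f\,d\mu.
\end{gather}
Both sides are integrals against probability measures, so the portmanteau theorem extends this to bounded functions that are continuous $\mu$-almost everywhere. Take $f=\Phi$, and approximate $\ee(-nx)$ uniformly by step functions.
\end{proof}

\subsection{Convergence}

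\begin{prop}\label{prop:key}
The limits ${\rm c}_X(n)=\lim_{K\to\infty}{\rm c}_K(n)$ and $H_X=\lim_{K\to\infty}\widehat{F_K}$ exist and are independent of $r$. For each $\epsilon>0$ we have $\sup_K|{\rm c}_K(n)|=O(e^{\epsilon|n|})$. If $X=\sigma^{-1}\Gamma\tau$ and $\tau\rho$ is another scaling element, then $H_{X\rho}=H_X|\rho$.
\end{prop}
\begin{proof}
For $k>0$ the claims about coefficients follow from (\ref{eqn:bound}) and (\ref{eqn:triv}). The series $H_X=\sum_\chi\phi|\chi$ converges absolutely, because its terms are $O(|cz+d|^{-k-2})$ by (\ref{eqn:phi}). The last claim follows by reindexing.

Let $k=0$, so that $\phi(z)=\ee(mz)-\ee(m\bar z)$.

\emph{The limit.} Given a point of a compact Riemann surface with local parameter $q$, there is a harmonic function $H$ on its complement such that $H-q^m$ is harmonic at the point \cite[\S II.4]{FK}. Apply this to the compactified quotient of $\HH$ by $\tau^{-1}\Gamma\tau$, at the cusp $\{\chi^{-1}\infty\mid\chi\in X\}$, with $q=\ee(\chi z)$. By Lemma \ref{lem:count} the sum in
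\begin{gather}
 H^\circ(z)=H(z)-\sum_{\Im(\chi z)>1}\phi(\chi z)
\end{gather}
has at most one term. It is supported on a disc about this cusp, where it cancels the singularity of $H$. So $H^\circ$ is invariant and bounded. Add a constant to $H$ so that $H^\circ$ has mean zero for hyperbolic area. Bounded invariant harmonic functions are constant, so these properties of $H^\circ$ determine $H$. In particular, replacing $X$ by $X\rho$ replaces $H$ by $H|\rho$.

For large $y$ we have $H^\circ=H-\delta_X\phi$, since $\Im(\chi z)\le1/(c^2y)$ when $c\neq0$. A periodic harmonic function that is bounded for large $y$ has an expansion of the following form, which we set beside the one given by (\ref{eqn:FK}).
\begin{gather}\label{eqn:two}
 H-\delta_X\phi=\sum_{n\in\ZZ}h(n)e^{-2\pi|n|y}\ee(nx),\qquad
 \widehat{F_K}-\delta_X\phi=\sum_{n\in\ZZ}{\rm c}_K(n)e^{-2\pi|n|y}\ee(nx).
\end{gather}
Both hold on all of $\HH$. In particular $h(n)=O(e^{\epsilon|n|})$ for every $\epsilon>0$.

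\emph{The error.} Rescaling $r$ and $K$ together, we may assume that $r\le1$. Define a function on $\Lambda\backslash G$ by
\begin{gather}\label{eqn:Phi}
 \Phi(\xi)=H(\xi i)-\sum_{r(\chi)c(\chi\xi)\le1}\phi(\chi\xi i).
\end{gather}
For $\xi=u_xa_K$ we have $\xi i=x+iK^{-2}$ and $c(\chi\xi)=c(\chi)/K$, so that $\Phi(\xi)=(H-\widehat{F_K})(x+iK^{-2})$. By (\ref{eqn:two}) this gives the identity
\begin{gather}\label{eqn:key}
 h(n)-{\rm c}_K(n)=e^{2\pi|n|/K^2}\int_0^1\Phi(u_xa_K)\ee(-nx)\,dx.
\end{gather}

We check that Lemma \ref{lem:horo} applies to $\Phi$. A coset with $\Im(\chi\xi i)>1$ has $c(\chi\xi)<1$, and so occurs in (\ref{eqn:Phi}). Therefore
\begin{gather}\label{eqn:split}
 \Phi(\xi)=H^\circ(\xi i)-\sum_\chi\psi_{r(\chi)}(\chi\xi),
\end{gather}
where $\psi_r(\xi)$ is $\phi(\xi i)$ if $rc(\xi)\le1$ and $\Im(\xi i)\le1$, and is $0$ otherwise. The non-zero terms have $c(\chi\xi)\le1/\min r$, and they are $O(\min(1,d(\chi\xi)^{-2}))$ by (\ref{eqn:phi}). For $D\ge1$, Lemma \ref{lem:count} shows that only $O(D)$ of them have $d(\chi\xi)\le D$. Dyadic summation now shows, uniformly in $\xi$, that the sum of their absolute values is $O(1)$, and that those with $d(\chi\xi)>D$ contribute $O(1/D)$. So $\Phi$ is bounded. The series also converges uniformly on compact sets, so $\Phi$ is continuous off the countably many hypersurfaces $r(\chi)c(\chi\xi)=1$. Finally, the integral over $\Lambda\backslash G$ of the sum in (\ref{eqn:split}) unfolds to a finite linear combination of integrals $\int_{B\backslash G}\psi_r$. These vanish, since $\psi_r(u_x\xi)=\ee(mx)\psi_r(\xi)$ and $m\ne0$. So $\Phi$ has mean zero.

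Thus (\ref{eqn:key}) gives ${\rm c}_K(n)\to h(n)$. It also gives ${\rm c}_K(n)=O(e^{\epsilon|n|})$ uniformly for $K^2\ge2\pi/\epsilon$, and (\ref{eqn:bound}) covers the smaller $K$. Dominated convergence in (\ref{eqn:two}) yields $H_X=H$. Since $H$ was defined without reference to $r$, all the claims follow.
\end{proof}

We define the \emph{modified Rademacher sum} by $Q_X=R_X+\frac12{\rm c}_X(0)$ (cf.\ Remark \ref{rmk:zeta}). The following is \cite[Thms.~3.3.2, 3.3.3]{DF}.

\begin{thm}\label{thm:conv}
The limit (\ref{eqn:R}) exists locally uniformly on $\HH\cup\HH^-$ and is independent of $r$. We have $\widehat{Q_X}=\widehat{R_X}=H_X$ and
\begin{gather}\label{eqn:Q}
 Q_X(z)=\begin{cases}
 \delta_X\ee(mz)+\sum_{n\ge0}{\rm c}_X(n)\ee(nz),&z\in\HH,\\[2pt]
 \delta_X\ee(mz)-\sum_{n<0}{\rm c}_X(n)\ee(nz),&z\in\HH^-.
 \end{cases}
\end{gather}
\end{thm}
\begin{proof}
By Proposition \ref{prop:key} we may let $K\to\infty$ termwise in (\ref{eqn:FK}), locally uniformly in $z$. The limit is $R_X$ by Lemma \ref{lem:rect}. The derivatives converge as well, so $\widehat{F_K}\to\widehat{R_X}$.
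\end{proof}

\subsection{Variance}

Define $g_X$ on $\HH$ by requiring that $Q_X^{(k+1)}(z)=(2\pi i)^{k+1}\overline{g_X(\bar z)}$ for $z\in\HH^-$. Differentiating (\ref{eqn:R}) by means of Bol's identity, we see that it is a Poincar\'e series,
\begin{gather}\label{eqn:g}
 g_X=m^{k+1}\lim_{K\to\infty}\sum_{rc\le K,\ r|d|\le K^2}\ee_{-m}|_{k+2}\chi.
\end{gather}
By (\ref{eqn:Q}), the function $Q_X$ and its derivatives decay exponentially as $y\to-\infty$. So $g_X$ vanishes at $\infty$, and Taylor's formula, with base point tending to $-i\infty$, gives
\begin{gather}\label{eqn:QE}
 Q_X=Eg_X\quad\text{on }\HH^-.
\end{gather}
The next result is \cite[Thms.~3.4.4, 3.4.6]{DF}. (The scalar in (\ref{eqn:g}) appears there with the opposite sign, which has no effect on the statements.)

\begin{thm}\label{thm:var}
Let $\Gamma$ have width one at infinity, let $\sigma$ and $\tau$ be scaling elements, and put $X=\sigma^{-1}\Gamma$. Then $Q_X$ is an automorphic integral of weight $-k$ for $\Gamma$ with cusp form $g_X$, and its expansion at $\Gamma\tau\infty$ is $Q_{X\tau}$. The function $\widehat{R_X}$ is $\Gamma$-invariant in weight $-k$.
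\end{thm}
\begin{proof}
We have $H_X|\tau=H_{X\tau}$. By Lemma \ref{lem:hat}, it follows that $Q_X|\tau-Q_{X\tau}$ is one polynomial of degree at most $k$ on $\HH\cup\HH^-$. Bol's identity gives $g_X|_{k+2}\tau=g_{X\tau}$. Elements $\gamma$ of $\Gamma$ are scaling elements with $X\gamma=X$, so $H_X$ is invariant and $g_X$ is a cusp form.

Now $(Q_X)_\tau-Q_{X\tau}$ is also one polynomial on $\HH\cup\HH^-$. It vanishes on $\HH^-$ by (\ref{eqn:QE}) and (\ref{eqn:eich}), so it vanishes on $\HH$. For $\tau\in\Gamma$ this is the required transformation law. For general $\tau$ it identifies the expansion, which is meromorphic by (\ref{eqn:Q}).
\end{proof}

In particular, the only pole of $Q_{\sigma^{-1}\Gamma}$ is at the cusp $\Gamma\sigma\infty$, where its principal part with respect to $\sigma$ is $\ee(mz)$.

\section{Structural applications}

\subsection{Constants}

The moonshine results of \cite{DF} are stated for the \emph{normalized Rademacher sum} $T_X(z)=\lim_{s\to1^+}T_X(z,s)$. Here, for $z\in\HH$ and real $s>1$,
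\begin{gather}\label{eqn:T}
 T_X(z,s)=\delta_X\ee(mz)+\sum_{c\ne0}\ee\left(\frac{ma}c\right)(cz+d)^k\sum_{j\ge0}\frac{\bigl(2\pi im(\chi z-\chi\infty)\bigr)^{j+k+s}}{(j+k+s)!}.
\end{gather}
Powers are principal, and factorials are interpreted through the gamma function. The series converges absolutely by (\ref{eqn:triv}).

\begin{prop}\label{prop:T}
The limit $T_X$ exists, and $T_X=Q_X-{\rm c}_X(0)$ on $\HH$.
\end{prop}
\begin{proof}
With $w=z+d/c$ we have $2\pi im(\chi z-\chi\infty)=2\pi|m|c^{-2}(-iw)^{-1}$. The Lipschitz formula states that $\sum_l(-i(w+l))^{-s}=\frac{(2\pi)^s}{(s-1)!}\sum_{n>0}n^{s-1}\ee(nw)$ for $s>1$. It gives $T_X(z,s)=\delta_X\ee(mz)+\sum_{n>0}{\rm c}(n,s)\ee(nz)$, where
\begin{gather}
 {\rm c}(n,s)=i^k\sum_{\chi\in[X]}\ee\left(\frac{ma+nd}c\right)\sum_{j\ge0}\left(\frac{2\pi}c\right)^{2j+k+2s}\frac{|m|^{j+k+s}\,n^{j+s-1}}{(j+k+s)!\,(j+s-1)!}.
\end{gather}
At $s=1$ the summand is ${\rm c}_\chi(n)$. The terms with $j+k>0$ form a series which converges absolutely and uniformly for $1\le s\le2$, with bound $O(e^{\epsilon n})$. If $k=0$ there remain the terms with $j=0$, which form an elementary multiple of $\sum_{[X]}\ee((ma+nd)/c)\,c^{-2s}$. By Proposition \ref{prop:key} with $r=1$, the partial sums of this Dirichlet series at $s=1$ converge and are uniformly $O(e^{\epsilon n})$. By partial summation the series is continuous on $1\le s\le2$ and obeys the same bound there. So ${\rm c}(n,s)\to{\rm c}_X(n)$, and dominated convergence in $n$ completes the proof.
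\end{proof}

\begin{rmk}\label{rmk:zeta}
In \cite[\S4]{DF} the function $Q_X$ is also reached by a zeta regularization. This amounts to subtracting, from each term of (\ref{eqn:T}) with $d<0$, the constant
\begin{gather}
 -2i\,\ee(s/4)\sin(\pi s)\,i^k\ee\left(\frac{ma}c\right)\frac{(2\pi|m|)^{k+s}}{(k+s)!\,c^{k+2s}}\left|\frac dc\right|^{-s}.
\end{gather}
Since $\sin(\pi s)\sum_{l\ge0}(l+\alpha)^{-s}\to-\pi$ for $\alpha>0$, the sum of these constants over a double coset tends to $-{\rm c}_\chi(0)$. Evaluating one double coset at a time, as is done there, gives $T_X+{\rm c}_X(0)$, in agreement with our definition of $Q_X$. We make no use of this description.
\end{rmk}

\subsection{Bases}

The following is \cite[Thms.~4.5.3, 4.5.4]{DF}.

\begin{thm}\label{thm:basis}
Let $\Gamma$ have width one at infinity, and choose one scaling element $\sigma$ at each cusp. The sums $Q_{\sigma^{-1}\Gamma}$, for these $\sigma$ and all orders $m<0$, are a basis of $I_{-k}(\Gamma)$ if $k>0$. If $k=0$ they become a basis when $1$ is adjoined. The cusp form of an automorphic integral is unique, and the resulting sequence
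\begin{gather}
 0\to M_{-k}(\Gamma)\to I_{-k}(\Gamma)\to S_{k+2}(\Gamma)\to0
\end{gather}
is exact.
\end{thm}
\begin{proof}
Let $f$ be an automorphic integral with cusp form $g$, and extend $f$ to $\HH^-$ by $Eg$. Lemma \ref{lem:hat} gives $\widehat f\,|\tau=\widehat{f_\tau}$ for every scaling element $\tau$. By (\ref{eqn:eich}) it follows that $\widehat f$ is invariant in weight $-k$, and that $\widehat f\,|\tau-f_\tau\to0$ as $y\to\infty$. For $g_1\in S_{k+2}(\Gamma)$, apply Stokes' theorem to the invariant form $\widehat f g_1\,dz$ on a fundamental domain truncated at the cusps. Using (\ref{eqn:dbar}) we obtain
\begin{gather}\label{eqn:stokes}
 \frac{(4\pi)^{k+1}}{k!}\int_{\Gamma\backslash\HH}g_1\bar g\,y^k\,dx\,dy
 =-\sum_\sigma\bigl(\text{constant term of }f_\sigma\cdot(g_1|_{k+2}\sigma)\bigr).
\end{gather}

Suppose that $f$ has no poles. Taking $g_1=g$ shows that $g=0$. So $f$ is a holomorphic modular form of weight $-k$, hence constant, and zero if $k>0$. This applies when $f=0$, since each $f_\sigma$ is then a periodic polynomial; thus the cusp form of an integral is unique. The basis statement also follows, because by Theorem \ref{thm:var} any collection of principal parts is that of exactly one linear combination of the $Q_{\sigma^{-1}\Gamma}$.

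Only surjectivity remains. Suppose that $g_1$ is orthogonal to the image of $I_{-k}(\Gamma)$. Taking $f=Q_\Gamma$ in (\ref{eqn:stokes}) shows that the coefficient of $\ee(-mz)$ in $g_1$ vanishes for every $m<0$. So $g_1=0$.
\end{proof}

\section{Moonshine}

From now on $k=0$, and $m=-1$ unless stated otherwise. The polynomials $J_v^wg$ are now constants. So Theorem \ref{thm:var} and Proposition \ref{prop:T} show that
\begin{gather}\label{eqn:shift}
 T_X(\tau z)-T_{X\tau}(z)\quad\text{is constant}
\end{gather}
whenever $\Gamma$ has width one at infinity, $X=\sigma^{-1}\Gamma$, and $\tau$ is a scaling element.

\subsection{Genera}

We recover \cite[Thms.~6.1.1--6.1.4]{DF}.

\begin{thm}\label{thm:genus}
Let $\Gamma$ have width one at infinity, let $\sigma$ be a scaling element, and put $X=\sigma^{-1}\Gamma$. Then $T_X$, or equivalently $R_X$, is $\Gamma$-invariant on $\HH$ if and only if $\Gamma$ has genus zero. In that case $T_X$ maps the compactified quotient isomorphically onto the sphere, sending $\Gamma\sigma\infty$ to $\infty$; the function $T_\Gamma=R_\Gamma-\frac12{\rm c}_\Gamma(0)$ is the normalized hauptmodul; and the sums of every order $m<0$ are invariant.
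\end{thm}
\begin{proof}
If $T_X$ is invariant, then by (\ref{eqn:shift}) and (\ref{eqn:Q}) it is a meromorphic function on the compactified quotient whose only pole is a simple one at $\Gamma\sigma\infty$. It is therefore an isomorphism onto the sphere. Conversely, in genus zero there are no non-zero holomorphic differentials, so $S_2(\Gamma)=0$, and Theorem \ref{thm:var} gives invariance for every $m<0$. Finally $T_\Gamma(z)=\ee(-z)+O(\ee(z))$ by Proposition \ref{prop:T}.
\end{proof}

For the modular group ${\rm c}_\Gamma(0)=4\pi^2/\zeta(2)=24$, and we obtain (\ref{eqn:rad}).

\subsection{Rademacher sums and the Monster}

The groups of \emph{$n\|h$-type} are the groups $\Gamma=\Gamma_0(n\|h)+S$ of \cite{CN}. In the terminology of \cite[\S6.2]{DF}, they are the groups defining $n\|h+S$-equivalence of solid tori. We need only know that such a group has width one at infinity and contains $\Delta=\Gamma_0(nh)$ as a normal subgroup of finite index. The theorem of Conway, McKay and Sebbar \cite{CMS}, in the form recalled in \cite[\S1.5]{DF}, says that a subgroup $\Gamma$ of $G$ occurs in monstrous moonshine if and only if
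\begin{itemize}
\item[(a)] $\Gamma$ is of $n\|h$-type;
\item[(b)] $\Gamma$ has genus zero;
\item[(c)] each cusp has a scaling element $\tau\in G$ with $\tau^{-1}\Gamma\tau\supset\Delta$;
\item[(d)] $\gamma^2\in\Delta$ for all $\gamma\in\Gamma$.
\end{itemize}
The translation of these conditions is \cite[Thm.~6.5.1]{DF}. With the analysis in hand, it goes essentially as it does there.

\begin{thm}\label{thm:monster}
A subgroup $\Gamma$ of $G$ occurs in monstrous moonshine if and only if
\begin{itemize}
\item[\rm(1)] $\Gamma$ is of $n\|h$-type;
\item[\rm(2)] $T_\Gamma$ is $\Gamma$-invariant;
\item[\rm(3)] each cusp has a scaling element $\tau\in\PGL_2^+(\QQ)$ for which $T_{\Gamma\tau}$ is invariant under $\Delta=\Gamma_0(nh)$;
\item[\rm(4)] $T_{\gamma^{-1}\Delta}=T_{\Delta\gamma}$ for all $\gamma\in\Gamma$.
\end{itemize}
\end{thm}
\begin{proof}
Conditions (a) and (1) are the same, so assume that they hold. Then (b) and (2) are equivalent by Theorem \ref{thm:genus}, and we assume these also.

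By (\ref{eqn:shift}), the fibres of $T_{\Gamma\tau}$ are the orbits of $\tau^{-1}\Gamma\tau$. This group is countable, so an element of $G$ preserving $T_{\Gamma\tau}$ agrees with one of its elements at uncountably many points, and hence belongs to it. Thus $T_{\Gamma\tau}$ is $\Delta$-invariant just when $\Delta\subset\tau^{-1}\Gamma\tau$. That inclusion forces $\tau$ to map the parabolic points $\QQ\cup\{\infty\}$ of $\Delta$ to parabolic points of $\Gamma$, so that $\tau\in\PGL_2^+(\QQ)$. Hence (c) and (3) are equivalent.

Each $\gamma\in\Gamma$ normalizes $\Delta$, so it is a scaling element for $\Delta$, and $\Delta\gamma=\gamma\Delta$. If $\gamma^2\in\Delta$, then the two sums in (4) are taken over the same set. Conversely, $T_{\gamma^{-1}\Delta}$ and $T_{\gamma\Delta}$ have their only poles at the cusps $\Delta\gamma\infty$ and $\Delta\gamma^{-1}\infty$, respectively. If the functions are equal then so are these cusps, and $\gamma\in\Delta\gamma^{-1}\Gamma_\infty$. The last set is $\Delta\gamma^{-1}$, because $\Gamma_\infty=B$ lies in the normal subgroup $\Delta$. Hence (d) and (4) are equivalent.
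\end{proof}

\begin{thebibliography}{DGO}
\small

\bibitem[ABR]{ABR} N.~Andersen, K.~Bringmann and L.~Rolen, Images of Maass--Poincar\'e series in the lower half-plane, arXiv:1612.00051.

\bibitem[Bo]{Bo} R.~E.~Borcherds, Monstrous moonshine and monstrous Lie superalgebras, \emph{Invent. Math.} 109 (1992), 405--444.

\bibitem[BO]{BO} K.~Bringmann and K.~Ono, Lifting cusp forms to Maass forms with an application to partitions, \emph{Proc. Natl. Acad. Sci. USA} 104 (2007), 3725--3731.

\bibitem[BF]{BF} J.~H.~Bruinier and J.~Funke, On two geometric theta lifts, \emph{Duke Math. J.} 125 (2004), 45--90.

\bibitem[CD]{CD} M.~C.~N.~Cheng and J.~F.~R.~Duncan, Rademacher sums and Rademacher series, arXiv:1210.3066.

\bibitem[CMS]{CMS} J.~Conway, J.~McKay and A.~Sebbar, On the discrete groups of Moonshine, \emph{Proc. Amer. Math. Soc.} 132 (2004), 2233--2240.

\bibitem[CN]{CN} J.~H.~Conway and S.~P.~Norton, Monstrous moonshine, \emph{Bull. London Math. Soc.} 11 (1979), 308--339.

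\bibitem[DF]{DF} J.~F.~R.~Duncan and I.~B.~Frenkel, Rademacher sums, moonshine and gravity, \emph{Commun. Number Theory Phys.} 5 (2011), 849--976; arXiv:0907.4529. Numbering follows the version dated 1 March 2012.

\bibitem[DGO]{DGO} J.~F.~R.~Duncan, M.~J.~Griffin and K.~Ono, Moonshine, arXiv:1411.6571.

\bibitem[EM]{EM} A.~Eskin and C.~McMullen, Mixing, counting, and equidistribution in Lie groups, \emph{Duke Math. J.} 71 (1993), 181--209.

\bibitem[FK]{FK} H.~M.~Farkas and I.~Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem[GS]{GS} D.~Goldfeld and P.~Sarnak, Sums of Kloosterman sums, \emph{Invent. Math.} 71 (1983), 243--250.

\bibitem[HM]{HM} R.~E.~Howe and C.~C.~Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem[Iw]{Iw} H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Kn]{Kn} M.~I.~Knopp, Construction of automorphic forms on $H$-groups and supplementary Fourier series, \emph{Trans. Amer. Math. Soc.} 103 (1962), 168--188.

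\bibitem[Ma]{Ma} J.~Marklof, Fine-scale statistics for the multidimensional Farey sequence, arXiv:1207.0954.

\bibitem[N1]{N1} D.~Niebur, A class of nonanalytic automorphic functions, \emph{Nagoya Math. J.} 52 (1973), 133--145.

\bibitem[N2]{N2} D.~Niebur, Construction of automorphic forms and integrals, \emph{Trans. Amer. Math. Soc.} 191 (1974), 373--385.

\bibitem[Ra]{Ra} H.~Rademacher, The Fourier series and the functional equation of the absolute modular invariant $J(\tau)$, \emph{Amer. J. Math.} 61 (1939), 237--248.

\bibitem[Rh]{Rh} R.~C.~Rhoades, A unified partial and mock theta function, arXiv:1111.1495.

\bibitem[Sa]{Sa} P.~Sarnak, Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series, \emph{Comm. Pure Appl. Math.} 34 (1981), 719--739.

\bibitem[Se]{Se} A.~Selberg, On the estimation of Fourier coefficients of modular forms, \emph{Proc. Sympos. Pure Math.} VIII, Amer. Math. Soc., 1965, 1--15.

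\bibitem[Sh]{Sh} H.~Shimizu, On discontinuous groups operating on the product of the upper half planes, \emph{Ann. of Math.} 77 (1963), 33--71.

\bibitem[Wh]{Wh} D.~Whalen, Vector-valued Rademacher sums and automorphic integrals, arXiv:1406.0571.

\end{thebibliography}

\end{document}
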